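\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\de}{\mathrm d}

\title[Closed geodesics and causal Killing fields]{Closed geodesics on spatially compact spacetimes\\ with a causal Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C22, 58E10}
\keywords{Closed geodesic, causal Killing vector field, global hyperbolicity, horizon, stationary spacetime, free loop space.}

\begin{document}

\begin{abstract}
We prove that every real-analytic globally hyperbolic spacetime of dimension three or four, with a compact Cauchy hypersurface and a complete causal Killing vector field, has a closed geodesic. This fails in dimension two. For smooth metrics the conclusion holds in every dimension if the field has no horizons, and in dimensions three and four if it has finitely many spatially compact ones.
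\end{abstract}

\maketitle

\section{Introduction}\label{s1}

By the theorem of Lyusternik and Fet \cite{LF}, every compact Riemannian manifold has a closed geodesic. Neither of the obvious Lorentzian versions of this statement is true. There are compact Lorentzian manifolds without closed geodesics \cite{ABZ}, and there are globally hyperbolic spacetimes with a compact Cauchy hypersurface and without closed geodesics (cf.\ Section \ref{s7} (c)). A timelike symmetry restores existence in both settings. For compact manifolds, a Killing vector field which is timelike at one point is enough \cite{FJP}. For globally hyperbolic spacetimes the following holds (cf.\ \cite{Ma} and \cite[Corollary 5.5]{BMP}).

\begin{theorem}{\bf [Masiello, Biliotti--Mercuri--Piccione]}\label{old}
A globally hyperbolic spacetime with a compact Cauchy hypersurface and a complete timelike Killing vector field has a closed geodesic.
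\end{theorem}

The proof, like that of the multiplicity theorem in \cite{BMP}, eliminates the time coordinate by dividing by $g(K,K)$, where $K$ is the Killing field. Thus it does not apply to lightlike fields, nor to fields which become lightlike somewhere, as they do on a degenerate horizon. This raises the following question:

\smallskip
{\em does Theorem \ref{old} remain true if the Killing vector field is only causal?}
\smallskip

\noindent In dimension two the answer is negative, even for analytic metrics (cf.\ Section \ref{s7} (a)). For analytic metrics in the next two dimensions it is positive.

\begin{theorem}\label{tan}
Let $(M,g)$ be a real-analytic globally hyperbolic spacetime of dimension $3$ or $4$, with a compact Cauchy hypersurface and a complete causal Killing vector field. Then $(M,g)$ has a closed geodesic.
\end{theorem}

Analyticity is only used to control the {\em horizons} of $K$. These are the lightlike hypersurfaces generated by $K$ which cannot be left by moving orthogonally to $K$. We call them {\em tame} if together they meet a Cauchy hypersurface in a compact embedded hypersurface (Definition \ref{hor}). For smooth metrics we prove:

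\begin{theorem}\label{tm}
Let $(M,g)$ be a smooth globally hyperbolic spacetime with a compact Cauchy hypersurface and a complete causal Killing vector field $K$. Then $(M,g)$ has a closed geodesic in each of the following cases:
\begin{itemize}
\item[{\sl (i)}] $K$ has no horizons;
\item[{\sl (ii)}] $\dim M\in\{3,4\}$ and the horizons are tame;
\item[{\sl (iii)}] $\dim M\ge5$, the horizons are tame and their sections are spheres.
\end{itemize}
\end{theorem}

A timelike field has no horizons, so {\sl (i)} contains Theorem \ref{old}. Apart from the cases in Section \ref{s8}, we do not settle the question for horizons which are not tame, nor for non-spherical horizons in dimension at least five.

Our starting point is the limit argument by which Bartolo, Candela and Flores \cite{BCF} connected two points by a geodesic when $K$ is lightlike. They approximate $g$ by the stationary metrics $g-\frac1n\,\de t^2$, and they bound the time component of the approximating geodesics by means of a linear differential equation. We show that this estimate extends to closed curves and to causal fields. The same approximation was used in \cite{CGMS,CJM} for Kropina and Randers--Kropina metrics. The closed Kropina geodesics of \cite{CGMS} correspond to light rays which close up only in their spatial projection.

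For closed geodesics the main difficulty is to find critical values which stay bounded as $n\to\infty$. In the limit, contractible loops of bounded action cannot cross a horizon, so the minimax families of Lyusternik and Fet are not available. We replace the free loop space by the space of loops which do not cross the horizons, and we prove that all its homology classes have bounded action. This uses a variant of the known deformations of loops into horizontal ones \cite{Sa,LM}. It remains to show that this smaller space has more homology than the constant loops. In dimension four this follows from a theorem of Brin, Johannson and Scott \cite{BJS} on $3$-manifolds.

The paper is organized as follows. Section \ref{s2} fixes the notation and describes the horizons. The limit argument is in Section \ref{s3}, and loops of bounded action are constructed in Section \ref{s4}. Section \ref{s5} gives a homological criterion for existence, from which the two theorems are deduced in Section \ref{s6}. Their hypotheses are discussed in Section \ref{s7}, and Section \ref{s8} contains some applications.

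\section{Notation and background tools}\label{s2}

Spacetimes are connected, and causal vectors are non-zero. We put $\T=\R/\Z$. A {\em closed geodesic} is a non-constant geodesic $\T\to M$. Homology has integer coefficients. The letter $A$ denotes positive constants which depend only on the data \eqref{metric}.

Until the end of Section \ref{s6}, $(M,g)$ is globally hyperbolic, of dimension $m+1\ge2$, with a compact Cauchy hypersurface and a complete causal Killing field $K$. By \cite[Proposition 2.2]{BCF},
\begin{equation}\label{metric}
M=S\times\R,\qquad K=\partial_t,\qquad g=\langle\cdot,\cdot\rangle+2\,\omega\,\de t-\beta\,\de t^2 .
\end{equation}
Here $(S,\langle\cdot,\cdot\rangle)$ is a closed connected Riemannian $m$-manifold, $\omega=\langle\delta,\cdot\rangle$ for a vector field $\delta$ on $S$, and $\beta\ge0$ is a function on $S$. Since a causal vector is never orthogonal to $S$, the function $\mu=|\delta|^2+\beta$ is positive. We set
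\[
\kappa=g(K,\cdot)=\omega-\beta\,\de t,\qquad R=\frac{\delta-\partial_t}{\mu},
\]
so that $\kappa(R)=1$. The field $R$ is complete and commutes with $K$. We denote by $\psi_\rho$ both its flow and the induced flow on $S$. As $\beta$ is non-negative and has bounded Hessian, Taylor's formula gives Glaeser's inequality \cite{Gl}
\begin{equation}\label{gl}
|\de\beta|\le A\sqrt\beta .
\end{equation}

Let $\X$ be the family of the projections to $S$ of the $K$-invariant vector fields orthogonal to $K$. Its values at $x$ fill $T_xS$ if $\beta(x)>0$, and $\ker\omega_x$ if $\beta(x)=0$. Let $\mathcal G$ be the group generated by the flows of the fields in $\X$. By Sussmann's theorem \cite{Su}, the orbits of $\mathcal G$ are connected immersed submanifolds, whose tangent spaces are spanned by the fields $\Psi_*X$ with $\Psi\in\mathcal G$ and $X\in\X$. So an orbit is either open, or a hypersurface tangent to $\ker\omega$ on which $\beta=0$.

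\begin{definition}\label{hor}
If $O$ is an orbit of dimension $m-1$, the lightlike hypersurface $O\times\R$ is a {\em horizon} of $K$, and $O$ is its {\em section}. We denote by $L\subset S$ the union of all the sections. The horizons are {\em tame} if $L$ is a compact embedded hypersurface, possibly empty.
\end{definition}

For a manifold $V$, let $\Lambda V$ be the space of $H^1$ loops $\T\to V$. We identify $V$ with the constant loops, and put $E(x)=\frac12\int_0^1|\dot x|^2\de s$ on $\Lambda S$.

Assume that the horizons are tame. Then $L$ is cooriented by $\omega$, and it has a collar $U=\{\psi_\rho(y):y\in L,\ |\rho|<r\}$ with coordinate $u(\psi_\rho(y))=\rho$. At the points of $L$ we have $\omega=\de u$, and $\beta$ vanishes to second order. So, for small $r$,
\begin{equation}\label{collar}
\omega=\de u+u\,\eta,\qquad \sqrt\beta\le A|u|\qquad\text{on }U,
\end{equation}
where $\eta$ is a bounded one-form.

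\begin{lemma}\label{cross}
Let the horizons be tame, and let $x\in\Lambda S$ satisfy
\[
\omega(\dot x)=C+\sqrt{\beta(x)}\,v\qquad\text{with }C\in\R,\ v\in L^2 .
\]
If $x$ is contractible, or is contained in $U$, then either $x$ lies in $L$ or $x$ avoids $L$.
\end{lemma}

\begin{proof}
By \eqref{collar}, while $x$ is in $U$ the function $y=u\circ x$ solves $\dot y=C+ay$ with $a\in L^2$. If $C=0$, the closed set $x^{-1}(L)$ is also open, and we are done. If $C\ne0$ and $y(s_0)=0$, then $y(s)$ has the sign of $C(s-s_0)$ near $s_0$. Hence $x$ meets $L$ finitely many times and always crosses it in the same direction. Under either hypothesis the intersection number of $x$ with $L$ is zero, so $x$ avoids $L$.
\end{proof}

We conclude this section with two standard facts. First, $H_0(\Lambda V,V)$ is freely generated by the non-trivial free homotopy classes of loops in $V$. Second, if $V$ is $(k-1)$-connected and $k\ge2$, then
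\begin{equation}\label{hur}
H_j(\Lambda V,V)=0\ \text{ for }j<k-1,\qquad H_{k-1}(\Lambda V,V)\cong\pi_k(V)\cong H_k(V),
\end{equation}
naturally in $V$. This follows from $\pi_j(\Lambda V)\cong\pi_j(V)\oplus\pi_{j+1}(V)$ and the Hurewicz theorem. Conversely, by induction, a connected $V$ with $H_j(\Lambda V,V)=0$ for $j<k-1$ is $(k-1)$-connected.

\section{Closed geodesics in auxiliary stationary spacetimes}\label{s3}

As in \cite{BCF}, for $n\ge1$ we consider the stationary metric $g_n=g-\frac1n\de t^2$, and we put $\beta_n=\beta+\frac1n$. For $x\in\Lambda S$ define
\begin{equation}\label{Jn}
J_n(x)=E(x)+\frac12\min_{C\in\R}\int_0^1\frac{(\omega(\dot x)-C)^2}{\beta_n(x)}\,\de s .
\end{equation}
The minimum is attained at the unique $C=C_n(x)$ for which
\[
\dot t=\frac{\omega(\dot x)-C_n(x)}{\beta_n(x)}
\]
has mean zero. With $t(0)=0$, this defines a loop $\gamma=(x,t)$ in $M$, the {\em $n$-th lift} of $x$, and
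\begin{equation}\label{act}
\frac12\int_0^1g_n(\dot\gamma,\dot\gamma)\,\de s=J_n(x)=E(x)+\frac12\int_0^1\beta_n(x)\,\dot t^2\,\de s .
\end{equation}
We use the following result of the stationary theory (cf.\ \cite{Ma} and \cite[Section 5]{BMP}).

\begin{proposition}\label{ps}
The functional $J_n$ is smooth on the complete Hilbert manifold $\Lambda S$ and satisfies the Palais--Smale condition. A loop is a critical point of $J_n$ if and only if its $n$-th lift is a geodesic of $g_n$.
\end{proposition}

In particular, $J_n$ attains its minimum on each component of $\Lambda S$. Moreover, if $[\varepsilon,c]$ contains no critical value, then $\{J_n\le c\}$ can be deformed within itself into $\{J_n\le\varepsilon\}$.

The next proposition adapts the estimate of \cite[Lemma 6.2]{BCF}. When $\beta\not\equiv0$ the equation for $\dot t$ has a quadratic term, which we control by \eqref{gl}.

\begin{proposition}\label{limit}
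For infinitely many $n$, let $x_n$ be a critical point of $J_n$ with $J_n(x_n)\le c$. Then a subsequence of the lifts $\gamma_n=(x_n,t_n)$ converges in $C^1$ to a geodesic $\gamma:\T\to M$ of $g$, and $g(\dot\gamma,\dot\gamma)=2\lim J_n(x_n)$ along this subsequence.
\end{proposition}

\begin{proof}
Put $Z=\partial_t-\delta$ and $\mu_n=\mu+\frac1n$. Then
\[
p_n:=-g_n(Z,\dot\gamma_n)=\mu_n(x_n)\,\dot t_n .
\]
Since $\gamma_n$ is a geodesic and $\partial_t$ is Killing, $\dot p_n=\frac12(\mathcal L_\delta g_n)(\dot\gamma_n,\dot\gamma_n)$, where $\mathcal L$ is the Lie derivative. That is, $\dot p_n=a_np_n+b_n$ with
\[
a_n=\frac{(\mathcal L_\delta\omega)(\dot x_n)-\frac12\,\de\beta(\delta)\,\dot t_n}{\mu_n(x_n)},\qquad
b_n=\frac12\big(\mathcal L_\delta\langle\cdot,\cdot\rangle\big)(\dot x_n,\dot x_n).
\]
By \eqref{gl} and $\mu_n\ge\min\mu>0$,
\[
|a_n|\le A\big(|\dot x_n|+\sqrt{\beta(x_n)}\,|\dot t_n|\big),\qquad |b_n|\le A|\dot x_n|^2 .
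\]
So, by \eqref{act}, $a_n$ and $b_n$ are bounded in $L^1$ independently of $n$. As $t_n$ is periodic, $p_n$ vanishes somewhere. Gronwall's inequality then bounds $\|p_n\|_\infty$, and hence $\|\dot t_n\|_\infty$. The conservation law $g_n(\dot\gamma_n,\dot\gamma_n)=2J_n(x_n)$ gives
\[
|\dot x_n|^2\le2c+A|\dot x_n||\dot t_n|+A\,\dot t_n^2,
\]
so $\|\dot x_n\|_\infty$ is bounded too. Thus $\gamma_n$ stays in a compact set and has bounded velocity. Since $g_n\to g$ smoothly, the geodesic equations bound its second derivatives. The Ascoli--Arzel\`a theorem gives a $C^1$ limit, which solves the geodesic equation of $g$.
\end{proof}

\section{Loops of bounded action}\label{s4}

By a {\em pair} we mean $z=(x,\tau)$, with $x:\T\to S$ and $\tau:\T\to\R$ smooth. We think of it as the path $s\mapsto(x(s),\int_0^s\tau)$ in $M$, up to translation along $K$. This path need not be closed. Pairs carry the $C^\infty$ topology, and we set
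\[
w_z=\kappa(\dot z)=\omega(\dot x)-\beta(x)\tau,\qquad \ell(z)=\int_0^1(|\dot x|+|\tau|)\,\de s .
\]
A pair is {\em monotone} if $w_z\ge0$ everywhere or $w_z\le0$ everywhere. It is {\em uniform} if $w_z$ is constant, and {\em orthogonal} if $w_z\equiv0$. Taking $C=w_z$ in \eqref{Jn}, we get
\begin{equation}\label{bound}
J_n(x)\le E(x)+\frac12\int_0^1\beta(x)\tau^2\,\de s\qquad\text{for all $n$, if $z$ is uniform.}
\end{equation}
Non-decreasing reparametrizations of the path preserve $\ell$ and monotonicity. For a smooth function $\rho:\T\to\R$, we denote by $z^\rho$ the pair given by the path $\psi_{\rho(s)}(z(s))$.

\begin{lemma}\label{corr}
Fix $\ell_0>0$. There are $\varepsilon_0,B>0$ with the following property. Let $z$ be a pair with $\ell(z)\le\ell_0$, let $\bar w$ be the mean of $w_z$, and let $\rho_0\in\R$ be such that
\[
\sigma:=|\rho_0|+\|w_z-\bar w\|_{L^1}\le\varepsilon_0 .
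\]
Then there is a smooth $\rho:\T\to\R$, depending continuously on $(z,\rho_0)$, such that $\rho(0)=\rho_0$, $\|\rho\|_\infty\le B\sigma$ and $z^\rho$ is uniform.
\end{lemma}

\begin{proof}
As $\kappa(R)=1$, we have $w_{z^\rho}=\dot\rho+w_z+G(s,\rho)$, where
\[
G(s,\rho)=(\psi_\rho^*\kappa-\kappa)(\dot z(s)).
\]
Here $G(s,0)=0$, and $|\partial_\rho G|\le A(|\dot x|+|\tau|)$ for $|\rho|\le1$. Put $q=\exp(A\ell_0)$ and $\varepsilon_0=1/(8q^3)$. For $|\lambda|\le1/(2q)$, consider
\[
\dot\rho=\lambda+\bar w-w_z-G(s,\rho),\qquad\rho(0)=\rho_0 .
\]
By Gronwall's inequality the solution exists on $[0,1]$, and $\|\rho\|_\infty\le q(\sigma+|\lambda|)<1$. The linearized equation gives
\[
\frac{\partial\rho(1)}{\partial\lambda}=\int_0^1\exp\Big(-\int_s^1\partial_\rho G\Big)\de s\ge\frac1q .
\]
For $\lambda=0$ we have $|\rho(1)-\rho_0|\le2q\sigma$. So $\rho(1)=\rho_0$ for exactly one $\lambda$, and this value satisfies $|\lambda|\le2q^2\sigma\le1/(4q)$. The corresponding solution is smooth and periodic, $w_{z^\rho}\equiv\lambda+\bar w$, and $\|\rho\|_\infty\le3q^3\sigma$. Continuity follows from the implicit function theorem.
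\end{proof}

\begin{lemma}\label{unif}
Let $P$ be a compact set of monotone pairs, and let $d>0$. Then $P$ can be deformed into a compact set of uniform pairs in such a way that each loop stays in the $d$-neighbourhood of its initial image.
\end{lemma}

\begin{proof}
On monotone pairs, $|w_z|=\pm w_z$ is smooth and depends continuously on $z$. Fix $\varepsilon>0$, put $W=\|w_z\|_{L^1}$, and reparametrize $z$ by
\[
\tilde s(s)=\frac1{W+\varepsilon}\int_0^s(|w_z|+\varepsilon).
\]
This change of parameter is joined linearly to the identity. The new pair $\tilde z$ has the same $\ell$ and the same $\bar w=\pm W$, and
\[
\|w_{\tilde z}-\bar w\|_{L^1}=\int_0^1\Big||w_z|-W\,\frac{|w_z|+\varepsilon}{W+\varepsilon}\Big|\de s
=\frac{\varepsilon}{W+\varepsilon}\int_0^1\big||w_z|-W\big|\,\de s\le2\varepsilon .
\]
Since $\ell$ is bounded on $P$, for small $\varepsilon$ Lemma \ref{corr} applies to every $\tilde z$, with $\rho_0=0$, and gives $\|\rho\|_\infty\le2B\varepsilon$. The homotopy $\tilde z^{\lambda\rho}$, $\lambda\in[0,1]$, completes the deformation.
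\end{proof}

The following lemma is in the spirit of \cite{Sa,LM}. We need neither a bracket generating condition nor constant rank, but we must keep track of the sign of $w_z$.

\begin{lemma}\label{orth}
Let $P$ be a compact set of pairs whose loops lie in the union $S\setminus L$ of the open orbits. Then $P$ can be deformed into a set of orthogonal pairs in such a way that all loops stay in $S\setminus L$ and monotone pairs stay monotone.
\end{lemma}

\begin{proof}
Let $Q\subset S\setminus L$ be a compact set containing all the loops. By Sussmann's theorem, finitely many fields $Y_j=(\Psi_j)_*X_j$, $1\le j\le k$, with $\Psi_j\in\mathcal G$ and $X_j\in\X$, span $TS$ along $Q$. So, for $p\in Q$, the map
\[
\sigma\in\R^k\longmapsto\exp(\sigma_kY_k)\circ\dots\circ\exp(\sigma_1Y_1)(p)
\]
is a submersion at $0$. Restrict it to the orthogonal complement of the kernel of its differential and apply the inverse function theorem. We get $d>0$ and a smooth $\sigma(p,q)$, defined for $p,q\in Q$ at distance less than $d$, which is mapped to $q$ and satisfies $\sigma(p,p)=0$.

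Now $\exp(\sigma_jY_j)=\Psi_j\circ\exp(\sigma_jX_j)\circ\Psi_j^{-1}$, and each $\Psi_j$ is a composition of flows of fields in $\X$. Choose $K$-invariant lifts of these fields orthogonal to $K$, and follow their integral curves in succession. This gives a path $\Sigma(p,q)$, orthogonal to $K$, whose projection goes from $p$ to $q$ inside one orbit. Here and below we parametrize each piece of a concatenation so that it is constant near its ends. Then $\Sigma(p,q)$ is smooth and depends continuously on $(p,q)$.

The path $\Sigma(p,p)$ consists of arcs run forth and back. Multiplying all the flow times in the $\Psi_j$ by $\lambda\in[0,1]$, we get closed orthogonal paths $\Sigma^\lambda(p)$ based at $p$. They join the constant path to $\Sigma(p,p)$.

Choose $N$ such that, with $s_i=i/N$, all the arcs $x([s_i,s_{i+1}])$ of the loops in $P$ have diameter less than $d$. We deform $z$ in three steps. First, reparametrize it so that it rests for a while at each $s_i$. Second, insert there the path $\Sigma^\lambda(x(s_i))$, with $\lambda$ going from $0$ to $1$. Third, let $s$ decrease from $s_{i+1}$ to $s_i$, and replace the arc $z|_{[s_i,s_{i+1}]}$ and the closed path after it by
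\[
z|_{[s_i,s]}\quad\text{followed by}\quad\Sigma\big(x(s),x(s_{i+1})\big).
\]
At every stage the pair consists of orthogonal paths and of arcs of $z$ with their original orientation. At the end only orthogonal paths remain.
\end{proof}

We can now decide which non-trivial free homotopy classes contain a closed geodesic. No hypothesis on the horizons is needed.

\begin{proposition}\label{class}
A non-trivial free homotopy class of loops in $M$ contains a closed geodesic if and only if it contains a smooth loop $\varphi$ such that $g(\dot\varphi,K)$ does not change sign.
\end{proposition}

\begin{proof}
Along a geodesic $g(\dot\gamma,K)$ is constant, so the condition is necessary. Conversely, $\varphi$ defines a monotone pair, which by Lemma \ref{unif} is homotopic to a uniform one. By \eqref{bound}, the minima of the $J_n$ on the corresponding component of $\Lambda S$ are bounded. Proposition \ref{limit} gives a periodic geodesic of $g$ in the given class. It is not constant because the class is non-trivial.
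\end{proof}

\section{The loop space cut along the horizons}\label{s5}

In this section the horizons are tame. We consider the open set
\[
\U=\Lambda(S\setminus L)\cup\Lambda U\subset\Lambda S ,
\]
which contains the constant loops. If $L=\emptyset$, then $\U=\Lambda S$. For $V\subset S$ open, the map $(x,\tau)\mapsto x$ from the pairs with loop in $V$ to $\Lambda V$ is a weak homotopy equivalence. So we may represent homology classes by chains of pairs.

\begin{lemma}\label{cycle}
Every class $\xi\in H_k(\U)$ is represented by a cycle of uniform pairs.
\end{lemma}

\begin{proof}
The pair of spaces $(\Lambda U,\Lambda(U\setminus L))$ is homotopy equivalent to the product $\Lambda L\times([-1,1],\{\pm1\})$. By excision,
\[
H_k\big(\U,\Lambda(S\setminus L)\big)\cong H_k\big(\Lambda U,\Lambda(U\setminus L)\big)\cong H_{k-1}(\Lambda L).
\]
Hence the image of $\xi$ in the first group is represented by a cylinder
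\[
(y,\rho_0)\mapsto\psi_{\rho_0}\circ y,\qquad|\rho_0|\le r',
\]
where $y$ ranges over a $(k-1)$-cycle of smooth loops in $L$, and $r'>0$ is as small as we wish.

The pairs $(y,0)$ are orthogonal. For small $r'$, Lemma \ref{corr} gives a second cylinder $b:(y,\rho_0)\mapsto(y,0)^\rho$, made of uniform pairs with loops in $U$. If $\rho_0\ne0$, the loop of $(y,0)^\rho$ starts off $L$. By Lemma \ref{cross} it avoids $L$, that is, $\rho$ has the sign of $\rho_0$ everywhere. Linear interpolation between $\rho$ and $\rho_0$ then shows that the two cylinders define the same relative class. (If $k=0$ or $L=\emptyset$, take $b=0$.)

It follows that $\xi=[a+b]$, where $a$ is a chain of pairs with loops in $S\setminus L$ and $\partial a=-\partial b$. Apply Lemma \ref{orth} to the compact set of the pairs which occur in $a$. Let $a'$ be the deformed chain and $\Pi$ the prism operator of the deformation, so that $a'-a=\partial\Pi a+\Pi\partial a$. Then $\xi$ is represented by $a'-\Pi\partial a+b$. The pairs in $a'$ are orthogonal. Those in $\Pi\partial a$ are monotone, because those in $\partial a$ are uniform. So this cycle consists of monotone pairs.

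By compactness there is $d>0$ such that the $d$-neighbourhood of each of its loops lies in $S\setminus L$ or in $U$. Lemma \ref{unif} concludes the proof.
\end{proof}

\begin{lemma}\label{sub}
Fix $c>0$. For all large $n$, every contractible loop $x$ with $J_n(x)\le c$ belongs to $\U$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $n$ there is a contractible $x_n\notin\U$ with $J_n(x_n)\le c$. By \eqref{Jn}, we have $E(x_n)\le c$ and
\[
\omega(\dot x_n)=C_n+\sqrt{\beta_n(x_n)}\,v_n,\qquad\|v_n\|_{L^2}^2\le2c .
\]
Integration shows that the constants $C_n$ are bounded. Up to a subsequence, $x_n\to x$ uniformly and weakly in $H^1$, $v_n\to v$ weakly in $L^2$, and $C_n\to C$. Then $x$ is contractible and $\omega(\dot x)=C+\sqrt{\beta(x)}\,v$. By Lemma \ref{cross}, $x$ lies in $L$ or avoids $L$. In both cases $x_n\in\U$ for large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{crit}
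If the horizons are tame and $H_*(\U,S)\ne0$, then $(M,g)$ has a closed geodesic.
\end{proposition}

\begin{proof}
Assume that there is no closed geodesic. Fix $\varepsilon>0$ so small that every loop with $E(x)\le\varepsilon$ lies in a convex ball centred at $x(0)$ and contained in $S\setminus L$ or in $U$. Contracting along radial geodesics, we deform $\{E\le\varepsilon\}$ into $S$ within $\U$.

Take $\xi\in H_k(\U)$. By Lemma \ref{cycle} and \eqref{bound}, it is represented by a cycle which lies in $\{J_n\le c\}$ for all $n$, with $c>\varepsilon$ independent of $n$. For large $n$, $J_n$ has no critical value in $[\varepsilon,c]$. Indeed, otherwise Proposition \ref{limit} would give a periodic geodesic with $g(\dot\gamma,\dot\gamma)\ge2\varepsilon$, hence non-constant.

So the cycle can be deformed within $\{J_n\le c\}$ into $\{J_n\le\varepsilon\}\subset\{E\le\varepsilon\}$. All the loops met during this deformation are contractible, since the final ones are. By Lemma \ref{sub}, if $n$ is large the deformation takes place in $\U$. Hence $\xi$ comes from $H_k(S)$. The map $H_*(S)\to H_*(\U)$ is therefore onto. It is also injective, as $x\mapsto x(0)$ is a retraction. Thus $H_*(\U,S)=0$.
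\end{proof}

\section{Proof of Theorems \ref{tm} and \ref{tan}}\label{s6}

If the horizons are tame, the {\em pieces} of $S$ are the compact connected manifolds obtained by cutting $S$ along $L$. Let $\iota_\pm:L\to S\setminus L$ be the maps which push $L$ to its two sides. The relative Mayer--Vietoris sequence of the open cover $\U=\Lambda(S\setminus L)\cup\Lambda U$ shows that $H_*(\U,S)=0$ if and only if
\begin{equation}\label{iota}
\iota_+-\iota_-:H_*(\Lambda L,L)\longrightarrow H_*\big(\Lambda(S\setminus L),S\setminus L\big)
\end{equation}
is an isomorphism. We show that this does not happen in the cases of interest.

\begin{lemma}\label{sph}
If $S$ is orientable, $m\ge3$ and $L$ is a non-empty union of spheres, then \eqref{iota} is not an isomorphism.
\end{lemma}

\begin{proof}
Assume that it is. By \eqref{hur}, both sides vanish in degrees less than $m-2$, so every piece is $(m-2)$-connected. Again by \eqref{hur}, in degree $m-2$ the map \eqref{iota} is
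\[
\iota_+-\iota_-:H_{m-1}(L)\to H_{m-1}(S\setminus L).
\]
Since $H_m(S\setminus L)=0$, the Mayer--Vietoris sequence of $S=(S\setminus L)\cup U$ shows that its kernel is $H_m(S)\cong\Z$, a contradiction.
\end{proof}

A compact manifold is {\em totally peripheral} if each of its loops is freely homotopic into the boundary. A totally peripheral compact connected orientable surface is a disc or an annulus. In dimension three we use the following result.

\begin{theorem}{\bf [Brin--Johannson--Scott]}\label{bjs}
If a compact connected orientable $3$-manifold $X$ is totally peripheral, then $\pi_1(F)\to\pi_1(X)$ is onto for some component $F$ of $\partial X$.
\end{theorem}

By the loop theorem, \cite[Theorem 10.2]{He} and the Poincar\'e conjecture \cite{MT}, such an $X$ is a compression body with exterior boundary $F$, from which finitely many open balls are removed (cf.\ \cite{Bo}). So one of the following holds:
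\begin{itemize}
\item[(A)] $X$ is $F\times[0,1]$, or a ball, with finitely many open balls removed;
\item[(B)] $\pi_1(F)\to\pi_1(X)$ is not injective, and all the other components of $\partial X$ have smaller genus than $F$.
\end{itemize}

\begin{lemma}\label{low}
Let $S$ be orientable. Assume that $m=2$ and $L\ne\emptyset$, or that $m=3$ and some component of $L$ is not a sphere. Then \eqref{iota} is not an isomorphism in degree $0$.
\end{lemma}

\begin{proof}
Define a graph $\Gamma$ as follows. Its vertices are the non-trivial free homotopy classes of loops in the pieces, together with a {\em root}, which stands for all the trivial classes. Its edges are the non-trivial free homotopy classes $c$ of loops in $L$, and $c$ joins $\iota_-c$ to $\iota_+c$. In degree $0$, \eqref{iota} is the boundary operator of $\Gamma$ relative to the root. It is an isomorphism if and only if $\Gamma$ is a tree. Assume that $\Gamma$ is a tree. Then each vertex other than the root lies on an edge, so every piece is totally peripheral.

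For $m=3$, call a component of $L$ {\em large} if it has maximal genus. This genus is positive by hypothesis. For $m=2$, call every component large. By the descriptions above, a piece with a large boundary component is of one of two types:
\begin{itemize}
\item[--] a {\em tube}: it has exactly two large boundary components, both inclusions induce isomorphisms on $\pi_1$, and any other boundary components are simply connected;
\item[--] a {\em cap}: it has exactly one large boundary component, and this inclusion is not injective on $\pi_1$.
\end{itemize}
Start from a large component $F$ and pass through tubes, in both directions, for as long as possible. If this chain closes up, the non-trivial classes of its tubes are not joined to the root in $\Gamma$. This is impossible, so the chain ends in two caps $X_-$ and $X_+$.

Identify the fundamental groups of the tubes and of the large components of the chain with $G=\pi_1(F)$. Let $N_\pm\ne\{1\}$ be the kernel of $G\to\pi_1(X_\pm)$. Each $c\in G\setminus\{1\}$ determines a path $e(c)$ in $\Gamma$, with one edge for each large component of the chain. It goes from the class $c_-$ of $c$ in $X_-$ to its class $c_+$ in $X_+$. Non-conjugate elements give paths with no common edge.

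If there is $c\ne1$ in $N_+\cap N_-$, both ends of $e(c)$ are the root, so $\Gamma$ contains a cycle. Otherwise, take $a\in N_+\setminus\{1\}$ and $b\in N_-\setminus\{1\}$. Then $a$ lies only in $N_+$, $b$ lies only in $N_-$, and $ab$ lies in neither. Hence $a$, $ab$, $b$ are non-trivial and pairwise non-conjugate. Now $e(a)$ joins the root to $a_-$. The path $e(ab)$ joins $(ab)_-=a_-$ to $(ab)_+=b_+$. Finally, $e(b)$ joins $b_+$ to the root. Again $\Gamma$ contains a cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm}]
If $L=\emptyset$, then $\U=\Lambda S$. If $H_*(\Lambda S,S)$ vanished, then by the remark after \eqref{hur} all the homotopy groups of $S$ would vanish. This is impossible for a closed manifold, so Proposition \ref{crit} applies.

Let $L\ne\emptyset$. We may replace $S$ by its orientation cover. Indeed, the new horizons are the components of the preimages of the old ones, spheres of dimension at least two lift to spheres, and closed geodesics project to closed geodesics. Then Lemma \ref{sph} or Lemma \ref{low} applies. So $H_*(\U,S)\ne0$, and we conclude by Proposition \ref{crit}.
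\end{proof}

It remains to describe the horizons of an analytic metric. Recall that its Killing fields are analytic.

\begin{lemma}\label{ana}
If $(M,g)$ is real-analytic, then either the horizons are tame, or $K$ is lightlike everywhere and $\kappa\wedge\de\kappa\equiv0$.
\end{lemma}

\begin{proof}
The set $L$ is closed, since its complement is a union of open orbits. Fix $p\in L$, and a small analytic hypersurface $\Sigma\subset M$ through $(p,0)$, transverse to $K$. By projection we identify $\Sigma$ with a neighbourhood of $p$ in $S$. The restriction $\kappa_\Sigma$ is analytic, and it does not vanish at $p$, because $\kappa\neq0$ and $\kappa(K)=0$ there.

Let $X_1,\dots,X_{m-1}$ be an analytic frame of $\ker\kappa_\Sigma$ near $p$. After a cut-off, these fields belong to $\X$. Let $\alpha$ be an analytic curve in $\Sigma$, transverse to $\ker\kappa_\Sigma$, with $\alpha(0)=p$. Then
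\[
(\sigma,\lambda)\longmapsto\exp(\sigma_1X_1)\circ\dots\circ\exp(\sigma_{m-1}X_{m-1})(\alpha(\lambda))
\]
is an analytic chart on a small box, and each plaque $\{\lambda=\text{const}\}$ lies in one orbit.

Let $I$ be the set of those $\lambda$ for which $\beta$ and the functions $\kappa_\Sigma(\partial_{\sigma_i})$ vanish on the whole plaque. Every plaque contained in $L$ has its parameter in $I$. The set $I$ is the common zero set of a family of analytic functions of $\lambda$, so it is either discrete or the whole interval.

If $I$ is discrete for every $p$, then $L$ is locally a single plaque, and the horizons are tame. Otherwise, on an open subset of $M$ we have $\beta=0$, and $\kappa$ is a multiple of $\de\lambda$. By analyticity, $\beta$ and $\kappa\wedge\de\kappa$ vanish on all of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tan}]
If the horizons are tame, Theorem \ref{tm} applies. Otherwise, by Lemma \ref{ana}, $\ker\kappa$ is an analytic foliation of $M$ of codimension one, and $\omega$ is a nowhere vanishing integrable one-form on $S$. Take a recurrent orbit of $\delta$ and close it up inside a foliation chart. This gives a smooth loop $x$ in $S$ with $\omega(\dot x)>0$. The loop $\varphi=(x,0)$ is a closed transversal to $\ker\kappa$. By Haefliger's theorem \cite{Ha}, a closed transversal to an analytic foliation of codimension one is not contractible. Proposition \ref{class} now gives a closed geodesic.
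\end{proof}

\section{Accuracy of the hypotheses}\label{s7}

\noindent (a) {\em Horizons occur, and the theorems fail in dimension two.}
\smallskip

Let $S$ be a closed Riemannian manifold, and let $\vartheta$ be a function on $S$ which has $0$ as a regular value. On $S\times\R$ consider
\[
g=\langle\cdot,\cdot\rangle+2\,\de\vartheta\,\de t-\vartheta^2\,\de t^2 .
\]
This metric is Lorentzian. Causal vectors satisfy $|\dot x|\le A|\dot t|$, so the slices $S\times\{t\}$ are Cauchy hypersurfaces. The Killing field $\partial_t$ is complete and causal, and $L=\vartheta^{-1}(0)$. Thus tame horizons of any genus appear in dimension four.

Now take $S=\R/2\pi\Z$ and $\vartheta=\sin x$, so that $g$ is analytic. There are no closed causal curves, so a closed geodesic $\gamma=(x,t)$ would be spacelike. As $\partial_t$ is causal, $\dot x$ would never vanish. Hence $\gamma$ would cross both $x=0$ and $x=\pi$, with the same sign of $\dot x$. But the constant $g(\dot\gamma,\partial_t)$ equals $\dot x$ at the first crossing and $-\dot x$ at the second. So there is no closed geodesic.

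\medskip
\noindent (b) {\em Counterexample if the Killing vector field is not complete.}
\smallskip

In the flat cylinder $\R/2\pi\Z\times\R$ with metric $\de x^2-\de t^2$, consider the region $|t-\frac1{10}\sin x|<\frac1{20}$. The level sets of $t-\frac1{10}\sin x$ are compact Cauchy hypersurfaces of this region. The Killing field $\partial_t$ is timelike and incomplete there. The closed geodesics of the cylinder are the circles $t=\text{const}$, and none of them lies in the region.

\medskip
\noindent (c) {\em Counterexample if the Killing vector field is spacelike.}
\smallskip

Let $g_0$ be a flat metric on $\T^m$. The spacetime $(\T^m\times\R,\,e^{2t}g_0-\de t^2)$ is analytic, has compact Cauchy hypersurfaces, and has complete nowhere vanishing spacelike Killing fields. Its geodesics satisfy $\ddot t=-e^{2t}g_0(\dot x,\dot x)$, so the periodic ones are constant.

\section{Some applications}\label{s8}

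In this section $(M,g)$ is globally hyperbolic, of any dimension, with a compact Cauchy hypersurface $S$ and a complete causal Killing field $K$.

\subsection{Twisting Killing fields}
The form $\kappa$ pulls back to zero on a horizon, so the twist $\kappa\wedge\de\kappa$ vanishes at the points of every horizon.

\begin{corollary}
Assume that $K$ has no horizons. This holds, for instance, if $\kappa\wedge\de\kappa\ne0$ wherever $K$ is lightlike. Then $(M,g)$ has a closed geodesic, and it has one in each non-trivial free homotopy class. If $b_1(S)\ge2$, it has infinitely many closed geodesics with pairwise different projections to $S$, even up to reparametrization and iteration.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{tm} {\sl (i)}. By Lemmas \ref{orth} and \ref{unif}, every component of $\Lambda S$ contains the loop of a uniform pair. So the proof of Proposition \ref{class} applies to every non-trivial class. For the last assertion, take infinitely many classes which are pairwise linearly independent in $H_1(S;\R)$.
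\end{proof}

\subsection{Twist-free lightlike fields}
At the opposite extreme the horizons foliate $M$. This happens for Brinkmann spacetimes, where $K$ is lightlike and parallel.

\begin{corollary}
Let $K$ be lightlike. If $K$ is parallel, or if $g$ is analytic and $\kappa\wedge\de\kappa\equiv0$, then $(M,g)$ has a non-contractible closed geodesic.
\end{corollary}

\begin{proof}
The analytic case was treated in the proof of Theorem \ref{tan}, by an argument valid in every dimension. If $K$ is parallel, then $\kappa$ is closed. The closed transversal $\varphi$ constructed in that proof satisfies $\int_\varphi\kappa>0$, so it is not contractible, and Proposition \ref{class} applies.
\end{proof}

\end{document}
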